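\documentclass[12pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}
\usepackage[hidelinks]{hyperref}

\newcommand{\ot}{\otimes}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmR}{\mathrm{R}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\Rep}{\mathbf{Rep}}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Odd Adams operations and conjugacy of cyclic permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Meir and Szymik proved that monoidal equivalences between representation categories of finite groups preserve the odd Adams operations. Their argument passes through a classification of these equivalences. We give a short proof that needs no classification and no cocycles. For any two symmetries on any monoidal category, the two cyclic permutations of an odd tensor power are conjugate. This follows from naturality and the fact that a cycle of odd length is conjugate to its square. Taking traces gives the theorem.
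\end{abstract}


\section{Introduction}

The Adams operations on the representation ring~$\rmR(G)$ of a finite group~$G$ are given on characters by~$(\Psi^k\chi)(g)=\chi(g^k)$. They can be recovered from the representation category~$\Rep(G)$ by permuting the factors of tensor powers, and this uses the symmetry~$v\ot w\mapsto w\ot v$. A monoidal equivalence need not respect that symmetry. Indeed, non-isomorphic groups can have monoidally equivalent representation categories; see Davydov~\cite{Davydov:Galois} and Etingof--Gelaki~\cite{EG}.

\subsection{The main result}

We give a new proof of the following theorem.

\begin{theorem}\label{thm:main}
{\upshape(Meir--Szymik~\cite[Thm.~1.1]{MS})}
Let~$G$ and~$G'$ be finite groups, and let~$F\colon\Rep(G)\to\Rep(G')$ be a monoidal equivalence. Then the isomorphism~$\rmR(G)\to\rmR(G')$ given by~$[V]\mapsto[FV]$ commutes with~$\Psi^k$ for every odd integer~$k$.
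\end{theorem}

The reason turns out to be a statement in which neither groups nor linear algebra appear.

\begin{theorem}\label{thm:conjugate}
Let~$\sigma$ and~$\tau$ be symmetries on the same monoidal category, let~$V$ be an object, and let~$k\geqslant3$ be odd. Then the cyclic permutations
\[
a=\sigma_{V,V^{\ot(k-1)}}
\qquad\text{and}\qquad
b=\tau_{V,V^{\ot(k-1)}}
\]
are conjugate in the group~$\Aut(V^{\ot k})$.
\end{theorem}

The proof shows that~$a$ is conjugate to~$ba$ and that~$b$ is conjugate to~$ab$. Theorem~\ref{thm:main} follows because the matrix entries of~$\Psi^k$ are traces of cyclic permutations.

\subsection{Earlier work}

The proof in~\cite{MS} starts from the classification of fiber functors on~$\Rep(G)$ and of isocategorical groups~\cite{Movshev,Davydov:Galois,EG}. This describes~$F$ in terms of a normal abelian subgroup of~$G$ and a~$2$--cocycle on its dual. The~$k$--th powers in~$G$ and~$G'$ are then compared by a calculation with suitably normalized cochains. Theorem~\ref{thm:conjugate} replaces both the classification and the calculation.

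An earlier preprint of Davydov~\cite[Thm.~4]{Davydov:QT} states a formula for all Adams operations of an arbitrary symmetry on~$\Rep(G)$. Its odd case implies Theorem~\ref{thm:main}, although the formula does not hold for~$k=2$; see Remark~\ref{rem:Davydov}.

Two of the ingredients used here are classical. The description of Adams operations by cyclic permutations goes back to Atiyah~\cite{Atiyah}, and the conjugacy of a permutation with its powers of the same order is the usual reason why the characters of symmetric groups are rational. The contribution of this note is Theorem~\ref{thm:conjugate} and its proof, for which we know of no earlier source.

\subsection{Outline}

Section~\ref{sec:trace} recalls the trace formula for the Adams operations, with a proof. Theorem~\ref{thm:conjugate} is proved in Section~\ref{sec:conjugate}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. The examples and remarks in Section~\ref{sec:examples} are not needed for the proofs.

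\subsection{Notation and conventions}

As in~\cite{MS}, representations are finite-dimensional over an algebraically closed field~$\K$ of characteristic~$0$, and equivalences of representation categories are~$\K$--linear~(but see Remark~\ref{rem:linear}). The character of~$V$ is~$\chi_V$. Associativity constraints are suppressed.

A \emph{symmetry} on a monoidal category is a natural isomorphism~$\sigma_{X,Y}\colon X\ot Y\to Y\ot X$ with
\begin{equation}\label{eq:axioms}
\sigma_{Y,X}\sigma_{X,Y}=\id
\qquad\text{and}\qquad
\sigma_{X,Y\ot Z}=(\id_Y\ot\sigma_{X,Z})(\sigma_{X,Y}\ot\id_Z).
\end{equation}
We label the factors of~$V^{\ot k}$ by~$\Z/k=\{0,\dots,k-1\}$ and write~$\Sigma_k$ for the group of permutations of this set. By Mac Lane's coherence theorem~\cite[XI.1]{MacLane}, a symmetry~$\sigma$ defines a homomorphism~$\Sigma_k\to\Aut(V^{\ot k})$ under which the transposition of~$i$ and~$i+1$, for~$0\leqslant i\leqslant k-2$, acts as~$\sigma_{V,V}$ on these two factors. By~\eqref{eq:axioms}, the cycle~$\gamma\colon i\mapsto i-1$ acts as~$\sigma_{V,V^{\ot(k-1)}}$.


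\section{Adams operations and traces}\label{sec:trace}

The following formula is well known; see~\cite[\S2]{Atiyah} and~\cite[Prop.~2.5]{MS}. We include the standard argument to keep the text self-contained.

\begin{proposition}\label{prop:trace}
Let~$V$ and~$W$ be representations of a finite group~$G$, with~$W$ irreducible, and let~$k\geqslant1$. The coefficient of~$[W]$ in~$\Psi^k[V]$ is
\[
\tr(\,a\,|\,\Hom_G(W,V^{\ot k})\,),
\]
where~$a\colon v_0\ot v_1\ot\dots\ot v_{k-1}\mapsto v_1\ot\dots\ot v_{k-1}\ot v_0$ acts by composition.
\end{proposition}

\begin{proof}
Given~$g\in G$, choose a basis of~$V$ with~$ge_i=\lambda_ie_i$. The map~$a$ permutes the resulting basis of~$V^{\ot k}$ and fixes only the basis vectors~$e_i^{\ot k}$. Therefore
\[
\tr(\,ag\,|\,V^{\ot k}\,)=\sum_i\lambda_i^k=\chi_V(g^k).
\]
Averaging over~$G$ projects~$W^*\ot V^{\ot k}$ onto~$\Hom_G(W,V^{\ot k})$ and commutes with~$\id\ot a$. The trace in the statement is thus equal to
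\[
\frac1{|G|}\sum_{g\in G}\chi_W(g^{-1})\chi_V(g^k),
\]
and this is the coefficient of~$\chi_W$ in~$\Psi^k\chi_V$ by the orthogonality of characters.
\end{proof}


\section{Symmetries and cyclic permutations}\label{sec:conjugate}

In this section the monoidal category is arbitrary.

\begin{proof}[Proof of Theorem~\ref{thm:conjugate}]
For every automorphism~$f$ of~$V^{\ot(k-1)}$, the naturality of~$\sigma$ and~$\tau$ gives
\[
a(\id_V\ot f)a^{-1}=f\ot\id_V=b(\id_V\ot f)b^{-1}.
\]
Hence~$a^{-1}b$ and its inverse~$b^{-1}a$ commute with all automorphisms of the form~$\id_V\ot f$.

Since~$k$ is odd, the map~$\delta\colon i\mapsto2i$ is a permutation of~$\Z/k$. Let~$p$ and~$q$ be the automorphisms of~$V^{\ot k}$ by which~$\delta$ acts with respect to~$\sigma$ and~$\tau$, respectively. Both have the form~$\id_V\ot f$, because~$\delta$ fixes~$0$. The relation~$\delta\gamma\delta^{-1}=\gamma^2$ in~$\Sigma_k$ gives~$pap^{-1}=a^2$ and~$qbq^{-1}=b^2$. It follows that
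\begin{align*}
pbp^{-1}&=pa(a^{-1}b)p^{-1}=a^2(a^{-1}b)=ab,\\
qaq^{-1}&=qb(b^{-1}a)q^{-1}=b^2(b^{-1}a)=ba.
\end{align*}
As~$ab$ and~$ba$ are conjugate, so are~$b$ and~$a$.
\end{proof}


\section{Invariance of the odd Adams operations}\label{sec:proof}

It remains to pull back the usual symmetry of~$\Rep(G')$ along~$F$ and to take traces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Adding a multiple of~$2|G||G'|$ to~$k$ does not change~$\Psi^k$ on either ring, so we may assume~$k\geqslant3$. Let~$\sigma$ and~$\sigma'$ be the usual symmetries of~$\Rep(G)$ and~$\Rep(G')$, and let~$J_{X,Y}\colon FX\ot FY\to F(X\ot Y)$ be the monoidal structure of~$F$. Since~$F$ is fully faithful, the equation
\[
F(\tau_{X,Y})=J_{Y,X}\,\sigma'_{FX,FY}\,J_{X,Y}^{-1}
\]
defines a second symmetry~$\tau$ on~$\Rep(G)$: after applying~$F$, its axioms become those of~$\sigma'$.

Let~$V$ and~$W$ be irreducible representations of~$G$. Write~$a$ and~$b$ for the cyclic permutations of~$V^{\ot k}$ given by~$\sigma$ and~$\tau$, and~$a'$ for that of~$(FV)^{\ot k}$ given by~$\sigma'$. By the definition of~$\tau$ and the naturality of~$\sigma'$, the isomorphism~$F(V^{\ot k})\cong(FV)^{\ot k}$ provided by~$J$ identifies~$F(b)$ with~$a'$. We obtain
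\begin{align*}
\tr(\,a\,|\,\Hom_G(W,V^{\ot k})\,)
&=\tr(\,b\,|\,\Hom_G(W,V^{\ot k})\,)\\
&=\tr(\,a'\,|\,\Hom_{G'}(FW,(FV)^{\ot k})\,).
\end{align*}
The first equality holds because~$a$ and~$b$ are conjugate by a~$G$--linear automorphism, by Theorem~\ref{thm:conjugate}. The second holds because~$F$ is a linear isomorphism on spaces of morphisms.

By Proposition~\ref{prop:trace}, the coefficient of~$[W]$ in~$\Psi^k[V]$ is therefore the coefficient of~$[FW]$ in~$\Psi^k[FV]$. Since~$F$ induces a bijection between the bases of irreducible representations, this proves the theorem.
\end{proof}


\section{Examples and remarks}\label{sec:examples}

The parity of~$k$ was used only to make doubling a permutation of~$\Z/k$. The hypothesis cannot be dropped.

\begin{example}
The category of~$\Z/2$--graded vector spaces has the usual symmetry~$\sigma$ and the symmetry~$\tau$ given by the Koszul sign rule. If~$V$ is a line in odd degree, then~$a=\id$ and~$b=(-1)^{k-1}\id$. Thus Theorem~\ref{thm:conjugate} fails for every even~$k$.
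\end{example}

\begin{example}\label{ex:dihedral}
Meir and Szymik~\cite[Ex.~6.1]{MS} show that Theorem~\ref{thm:main} fails for~$k=2$, using a monoidal autoequivalence for the dihedral group~$\rmD_8$ of order~$8$. The corresponding symmetry is as follows. Let~$A$ be a Klein four-subgroup of~$\rmD_8$, and let~$\beta$ be the unique non-trivial alternating bicharacter on its character group. If~$A$ acts on~$v$ and~$w$ by the characters~$\varphi$ and~$\psi$, then~$\tau(v\ot w)=\beta(\varphi,\psi)\,w\ot v$.

The~$2$--dimensional irreducible representation~$V$ has a basis~$e_1,e_2$ on which~$A$ acts by two distinct non-trivial characters, and a reflection outside~$A$ exchanges~$e_1$ and~$e_2$. The~$(-1)$--eigenspace in~$V\ot V$ is spanned by~$e_1\ot e_2-e_2\ot e_1$ for the usual symmetry, and by~$e_1\ot e_2+e_2\ot e_1$ for~$\tau$. The reflection acts on these lines with opposite signs. Hence the two symmetries give different values of~$\Psi^2[V]=[V]^2-2[\Lambda^2V]$.
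\end{example}

\begin{remark}\label{rem:Davydov}
According to~\cite[Thm.~4]{Davydov:QT}, the~$k$--th Adams operation of any symmetry on~$\Rep(G)$ sends~$\chi$ to~$g\mapsto\chi(u^{k+1}g^k)$, for a certain central element~$u$ with~$u^2=1$. For odd~$k$ this is the usual operation, in agreement with Theorem~\ref{thm:conjugate}. For~$k=2$ and irreducible~$\chi$ it is~$\pm\Psi^2\chi$. This is incompatible with Example~\ref{ex:dihedral}, where the two values are different and both have dimension~$2$.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:conjugate} is explicit. It gives~$b=hah^{-1}$ for~$h=p^{-1}aq$, and~$h$ is natural in~$V$. For~$k=3$ we find~$h=(\sigma_{V,V}\ot\id_V)(\id_V\ot\tau_{V,V})$.
\end{remark}

\begin{remark}\label{rem:linear}
The linearity of~$F$ is not essential. Any monoidal equivalence~$\Rep(G)\to\Rep(G')$ is additive, and it is semilinear for the automorphism that it induces on the endomorphism field~$\K$ of the unit object. The traces in Section~\ref{sec:proof} are integers by Proposition~\ref{prop:trace}, so this automorphism fixes them.
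\end{remark}

\begin{remark}
For positive~$k$, the finiteness of the groups was used only for the averaging and orthogonality in Proposition~\ref{prop:trace}. With the Haar integral in place of the sum, the same proof gives Theorem~\ref{thm:main} for positive odd~$k$ and continuous complex representations of compact groups.
\end{remark}


\end{document}
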